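\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\wG{\widetilde G}\def\ov{\overline}
\def\<{\langle}\def\>{\rangle}
\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\ab{{\rm ab}}

\begin{document}

\title{\bf Artin type representations of the braid group and Garside groups: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $H$ and a non-trivial element $h\in H$ determine an action $\rho$ of the braid group $B_n$ on the free product $G$ of $n$ copies of $H$. Crisp and Paris proved that $G\rtimes_\rho B_n$ is a Garside group when $h$ is a Garside element of $H$. We determine, for every Garside group $H$ and every $n$, all the elements $h$ for which the conclusion holds.

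For $n\ge3$ the condition is that some power of $h$ be a Garside element for some Garside structure on $H$, and we show how to test it in any one structure. For $n=2$ the condition is that some power of $h$ be central. We also prove, for $n\ge 3$ and with no assumption on $H$, that $G\rtimes_\rho B_n$ is a weak Garside group if and only if $H$ has a weak Garside structure in which a power of $h$ is a Garside element.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $B_n$ be the braid group on $n$ strands, with its usual generators $\sigma_1,\dots,\sigma_{n-1}$. Fix a group $H$ and an element $h\ne1$ of $H$. Let $G=H_1*\dots*H_n$ be the free product of $n$ copies $H_i=\phi_i(H)$ of $H$, and put $h_i=\phi_i(h)$. In the \emph{Artin type representation} $\rho:B_n\to{\rm Aut}(G)$ of Crisp and Paris \cite{CP}, the generator $\sigma_k$ acts by
\[
\phi_k(y)\mapsto h_k^{-1}\phi_{k+1}(y)\,h_k,\qquad
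\phi_{k+1}(y)\mapsto h_k\,\phi_k(y)\,h_k^{-1}\qquad(y\in H),
\]
and fixes the other free factors. We write $\wG=G\rtimes_\rho B_n$, and we identify $H$ with $H_1$.

For $(H,h)=(\Z,1)$, the group $\wG$ is the Artin group of type $B_n$. The main theorem of \cite{CP} states that $\wG$ is a Garside group, in the sense of \cite{DP,Deh}, whenever $H$ is a Garside group and $h$ is a Garside element of $H$. Other constructions of Garside groups have been found since: Zappa--Sz\'ep products \cite{Pic1,GT}, cyclic amalgams and HNN extensions \cite{Pic2}, and direct products with $\Z$ \cite{HH2}. The closest to our subject is Picantin's theorem on amalgams over roots of Garside elements. It applies to $\wG$ when $n=2$, because $\wG$ is then a cyclic amalgam. For $n\ge3$ we know of no earlier weakening of the hypothesis on $h$, and of no converse. This paper gives the exact hypothesis.

It is convenient to describe Garside structures by actions on lattices.

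\begin{defn}
Let $\Gamma$ be a group. A \emph{$\Gamma$-lattice} is a non-empty lattice $L$ with finite intervals, on which $\Gamma$ acts freely, by automorphisms, with finitely many orbits. A central element $\zeta\in\Gamma$ is \emph{dominant} for $L$ if $x<\zeta x$ for all $x\in L$ and if, for all $x,y\in L$, we have $y\le\zeta^kx$ for some $k$. The group $\Gamma$ is a \emph{weak Garside group} if some $\Gamma$-lattice has a dominant element.
\end{defn}

This is the lattice form of the notion of \cite{Bes2}; compare \cite{HH1}. We do not assume homogeneity. Garside groups correspond to transitive actions. Indeed, if $L=\Gamma x_0$, then $\{g: x_0\le gx_0\}$ is a Garside monoid with Garside element $\zeta$. Conversely, a Garside group is a transitive lattice under left divisibility, and the central positive powers of a Garside element are dominant.

Let $M$ be a Garside monoid with group of fractions $H$. By \cite{Pic1}, the elements $q\in H$ with $qM=Mq$ form a free abelian group, which contains the center and has a canonical basis $\Delta_1,\dots,\Delta_r\in M$. A central element $\Delta_1^{a_1}\cdots\Delta_r^{a_r}$ has \emph{full support} if no $a_i$ is zero.

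\begin{thm}\label{main}
Let $H$ be the group of fractions of a Garside monoid $M$, and let $h\in H\setminus\{1\}$. For $n\ge3$, the following are equivalent.
\begin{description}
\item{(1)} $\wG$ is a Garside group.
\item{(2)} $\wG$ is a weak Garside group.
\item{(3)} $H$ is the group of fractions of a Garside monoid in which some positive power of $h$ is a Garside element.
\item{(4)} Some positive power $h^m$ is central in $H$, and either $h^m$ has full support with respect to $M$, or $h$ has infinite order in $H^\ab$.
\end{description}
For $n=2$, each of (1) and (2) holds if and only if some positive power of $h$ is central.
\end{thm}

\begin{cor}\label{cor}
Suppose that $H$ has cyclic center, or that $M$ is homogeneous (all words in the atoms representing a given element have the same length). Then, for every $n\ge2$, the group $\wG$ is a Garside group if and only if some positive power of $h$ is central.
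\end{cor}

The corollary covers all Artin groups of spherical type. For instance, if $H$ is a braid group, then $\wG$ is a Garside group exactly when $h$ is a periodic braid. For weak Garside structures no hypothesis on $H$ is needed.

\begin{thm}\label{weak}
Let $H$ be any group, let $h\in H\setminus\{1\}$, and let $n\ge3$. Then $\wG$ is a weak Garside group if and only if some positive power of $h$ is dominant for some $H$-lattice.
\end{thm}

When $H$ is a weak Garside group but not a Garside group, we do not decide whether the lattice given by Theorem \ref{weak} can be replaced by a transitive one.

Section \ref{S2} contains general facts about $\Gamma$-lattices. Its main point is a product decomposition, which extends the one found by Picantin \cite{Pic1} for Garside monoids.

In Section \ref{S3} we construct a $\wG$-lattice. The monoid of \cite{CP} contains the classical monoid of type $B_n$, and its construction requires conjugation by $h$ to preserve $M$. We use instead the dual monoid of Bessis \cite{Bes1} and Brady and Watt \cite{BW}, and we glue lattices along a Bass--Serre tree. The gluing generalizes that of \cite{Pic2}, where two lattices meet along a chain.

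Section \ref{S4} proves the converse, by comparing the product decompositions attached to three centralizers in $\wG$. In Section \ref{S5} we find which central elements can be made dominant, using Euler classes, and we deduce Theorem \ref{main}. An appendix gives two examples. They show that (3) is strictly weaker than the hypothesis of \cite{CP}, and that the second half of (4) cannot be omitted.

\section{Garside groups}\label{S2}

In this section $L$ is a $\Gamma$-lattice with a dominant element $\zeta$. We show that, after passing to a retract, $L$ is a product with as many factors as the rank of the center $Z(\Gamma)$.

For $x,y\in L$, put
\[
\delta(x,y)=\min\{k\in\Z: x\le\zeta^ky\},\qquad d(x,y)=\max\{\delta(x,y),\delta(y,x)\}.
\]
The function $\delta$ satisfies the triangle inequality, and $d$ is an invariant metric with finite balls. If $d(x,y)=k\ge1$, then $(y\vee\zeta^{-1}x)\wedge\zeta x$ is within $1$ of $x$ and within $k-1$ of $y$. So $d$ is the metric of a connected, locally finite graph, and $\Gamma$ is finitely generated. Also $\Gamma$ is torsion free, since a finite subgroup fixes the join of any of its orbits.

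\begin{lemma}\label{cent}
Let $U\subset\Gamma$ be finite, with centralizer $Z_\Gamma(U)$. For $R$ large, the set
\[
L^U=\{x\in L: d(x,ux)\le R\ \text{ for all }u\in U\}
\]
is a sublattice of $L$, and it is a $Z_\Gamma(U)$-lattice for which $\zeta$ is dominant.
\end{lemma}

\begin{proof}
This is the usual summit set argument (compare \cite{FG}). The conditions $\zeta^{-R}x\le ux\le\zeta^Rx$ are stable under joins and meets. Fix $x\in L$. If $gx\in L^U$, then the family $(g^{-1}ug)_{u\in U}$ lies in a fixed finite set, and it determines the coset $Z_\Gamma(U)g$. So there are finitely many orbits.
\end{proof}

\begin{defn}
Let $\End(L)$ be the monoid of order-preserving $\Gamma$-equivariant maps $L\to L$. It contains $Z(\Gamma)$. We call $L$ \emph{tight} if all these maps are bijective.
\end{defn}

A transitive lattice is tight.

\begin{lemma}\label{tight}
(1) There is an idempotent $e\in\End(L)$ such that $e(L)$, with the induced order, is a tight $\Gamma$-lattice.

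(2) If $L$ is tight, every element of $\End(L)$ has a positive power in $Z(\Gamma)$.
\end{lemma}

\begin{proof}
Let $L'\subset L$ be a non-empty invariant subset, and let $f:L'\to L'$ be an order-preserving equivariant map which permutes the orbits. We claim that a power of $f$ is the action of a central element. This implies (2).

We may assume that $f(x_i)=g_ix_i$, where $x_0,\dots,x_s$ represent the orbits. Since $f$ commutes with $\zeta$, it does not increase $d$. The maps $g_0^{-k}f^k$ fix $x_0$, so they send each ball about $x_0$ into itself. Take a ball containing the $x_i$ and the points $sx_0$, with $s$ in a finite generating set of $\Gamma$. Two of the maps, say for $k<l$, agree on this ball. Evaluating at the $sx_0$ shows that $g_0^{l-k}$ is central. Evaluating at $x_i$ gives $g_i^{l-k}=g_0^{l-k}$. The claim follows.

For (1), choose $f\in\End(L)$ whose image $L'$ has the fewest orbits. Then $f$ permutes the orbits of $L'$, so some $f^k$ agrees on $L'$ with a central element $u$. The map $e=u^{-1}f^k$ is a retraction onto $L'$. Hence $L'$ is a lattice, with operations $e(x\vee y)$ and $e(x\wedge y)$. If $f'\in\End(L')$, then $f'e$ has image $L'$ by minimality. So $f'$ permutes the orbits, and is bijective.
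\end{proof}

\begin{prop}\label{split}
Suppose that $L$ is tight. Then $\End(L)$ is a free abelian group containing $Z(\Gamma)$ with finite index. It has a basis $\varphi_1,\dots,\varphi_r$, and $L$ has a $\Gamma$-invariant decomposition $L=L_1\times\dots\times L_r$, such that $\varphi_i$ acts trivially on $L_j$ for $j\ne i$. Moreover $\zeta=\prod\varphi_i^{k_i}$ with all $k_i\ge1$.
\end{prop}

\begin{proof}
By Lemma \ref{tight}, $\End(L)$ is a group of automorphisms. With the pointwise operations it is a lattice-ordered group. Its intervals are finite, since an element is determined by its values on finitely many points. By Birkhoff's theorem \cite{Bir}, a lattice-ordered group whose positive elements satisfy the descending chain condition is free abelian on its atoms, with the componentwise order. Every atom lies below a power of $\zeta$, and hence below $\zeta$. So there are finitely many atoms $\varphi_1,\dots,\varphi_r$, and all $k_i\ge1$. The center has finite index by Lemma \ref{tight}.

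Put $\psi_i=\prod_{j\ne i}\varphi_j$. Write $x\sim_iy$ if $\psi_i^{-k}x\le y\le\psi_i^kx$ for some $k\ge0$. This is a $\Gamma$-invariant lattice congruence, and $\varphi_j$ acts trivially on $L_i=L/\!\sim_i$ for $j\ne i$. The homomorphism $L\to\prod L_i$ is injective, because $\bigwedge_i\psi_i^k=1$ in $\End(L)$.

To see that it is surjective, let $x_1,\dots,x_r\in L$. Choose $k\ge0$ such that $x_j\le(\varphi_1\cdots\varphi_r)^kx_i$ for all $i,j$. For $j\ne i$ we have $\psi_j^{-k}x_j\le\varphi_i^{-k}x_j\le\psi_i^kx_i$. Hence $x=\bigvee_j\psi_j^{-k}x_j$ satisfies $x\sim_ix_i$ for all $i$.
\end{proof}

If $L=H$ is ordered by a Garside monoid $M$, then $\End(L)$ consists of the right multiplications by the elements $q$ with $qM=Mq$. So the $\varphi_i$ are the $\Delta_i$ of the introduction.

\paragraph{Notation.}
Let $L$ be tight. For $u=\prod\varphi_i^{a_i}\in Z(\Gamma)$, put $\lambda_i(u)=a_i/k_i$. The $\lambda_i$ form a basis of $\Hom(Z(\Gamma),\Q)$, and $\lambda_i(\zeta)=1$. We fix $N\ge1$ such that all the elements $\zeta_i=\varphi_i^{Nk_i}$ lie in $Z(\Gamma)$.

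Each factor $L_i$ has its own function $\delta_i$, defined by $\zeta$, and its own graph structure. We have $\delta=\max_i\delta_i$. Let $\ov L_i$ be the quotient of the graph $L_i$ by $\<\zeta\>$. The distance in $\ov L_i$ between the images of $x$ and $y$ is $\lceil|x,y|_i/2\rceil$, where
\[
|x,y|_i=\delta_i(x,y)+\delta_i(y,x).
\]
The sublattice $L^U$ is a product $\prod L_i^U$. The group $Z_\Gamma(U)/\<\zeta_1,\dots,\zeta_r\>$ acts freely and cocompactly on $\prod L_i^U/\<\zeta^N\>$. Therefore
\begin{equation}\label{qi}
Z_\Gamma(U)/Z(\Gamma)\ \text{ is quasi-isometric to }\ \textstyle\prod_i\ov{L_i^U}.
\end{equation}
This includes the case $U=\emptyset$.

\medskip
For any $L$, the \emph{translation number} $t(g)=\lim_{k\to\infty}\delta(g^kx,x)/k$ exists by subadditivity and is independent of $x$. So $t$ is unchanged when we pass to $L^U$ or to a tight retract. For tight $L$ we define $t_i$ in the same way from $\delta_i$. Then
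\begin{equation}\label{tmax}
t(ug)=\max_i\,t_i(ug),\qquad t_i(ug)=\lambda_i(u)+t_i(g)\qquad(u\in Z(\Gamma),\ g\in\Gamma).
\end{equation}
For Garside groups, the rationality statement below is due to Lee and Lee \cite{LL}.

\begin{lemma}\label{trans}
Let $L$ be tight.

(1) The numbers $t(g)$ and $t_i(g)$ are rational. If $t(g)=t(g^{-1})=0$, then $g=1$.

(2) If a subgroup $K$ has bounded orbits in $\ov L_i$, then $t_i|_K$ is a homomorphism with cyclic image.
\end{lemma}

\begin{proof}
(1) The element $g$ is central in its centralizer. So, in a tight retract of $L^{\{g\}}$, the number $t(g)$ is the largest of the coordinates of $g$, and $-t(g^{-1})$ is the smallest. This proves the assertions about $t$. By (\ref{tmax}), $t_i(g)=t(\zeta_i^lg)-lN$ for $l$ large.

(2) Let $y_1,\dots,y_s\in L_i$ represent a $K$-orbit in $\ov L_i$, and write $gy_a=\zeta^{k_a(g)}y_{g(a)}$ for $g\in K$. Then $g\mapsto\frac1s\sum_ak_a(g)$ is a homomorphism. It agrees with $t_i$ on the elements which fix all the indices $a$. Taking powers, it agrees with $t_i$ on $K$.
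\end{proof}

\section{Semi-direct products}\label{S3}

This section is devoted to the following result. We put $\Delta=(h\sigma_1\cdots\sigma_{n-1})^n$.

\begin{thm}\label{suff}
Let $n\ge2$, and let $L_H$ be an $H$-lattice for which $h^m$ is dominant, where $m\ge1$. Then there is a $\wG$-lattice $L$ for which $\Delta^m$ is dominant. If $L_H$ is transitive, then so is $L$.
\end{thm}

We first split $\wG$ as an amalgam. For this we assume only that $h$ has infinite order.

Let $A$ be the Artin group of type $B_n$, with standard generators $h,\sigma_1,\dots,\sigma_{n-1}$. It is the group $F\rtimes B_n$, where $F$ is free on $h_1,\dots,h_n$. It is also the group of braids on the strands $0,1,\dots,n$ whose permutation fixes $0$, with $h=\sigma_0^2$. Its center is $\<\Delta\>$. Let $\deg:A\to\Z$ be the homomorphism which sends $h$ to $1$ and each $\sigma_i$ to $0$.

By \cite{FRZ}, the centralizer $C$ of $h$ in $A$ is the direct product of $\<h\>$ and the group of braids in which the strands $0$ and $1$ form a single cable. The latter is an Artin group of type $B_{n-1}$, with standard generators $\sigma_1h\sigma_1,\sigma_2,\dots,\sigma_{n-1}$. Thus
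\[
C=\<h\>\times D,\qquad D=C\cap\ker(\deg)=\<\tau,\sigma_2,\dots,\sigma_{n-1}\>,\qquad\tau=\sigma_1h\sigma_1h^{-1},
\]
and $D$ is again an Artin group of type $B_{n-1}$. We have the standard identity $\Delta=h(\sigma_1h\sigma_1\sigma_2\cdots\sigma_{n-1})^{n-1}$, which reads
\begin{equation}\label{Delta}
\Delta=h^nc,\qquad c=(\tau\sigma_2\cdots\sigma_{n-1})^{n-1}.
\end{equation}
The element $c$ generates the center of $D$.

\begin{prop}\label{amalgam}
If $h$ has infinite order, then $\wG=A*_CP$, where $P=H\times D$.
\end{prop}

\begin{proof}
By \cite[Proposition 6.2]{CP}, the group $\wG$ is the quotient of $H*B_n$ by the relations which say that $H$ commutes with $\tau,\sigma_2,\dots,\sigma_{n-1}$. This is also a presentation of the amalgam.
\end{proof}

We order $A$ by left divisibility in the \emph{dual monoid} $A^+$. We need the following facts \cite[Sections 1 and 2]{Bes1}.
\begin{description}
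\item{(B1)} $A^+$ is a Garside monoid with group of fractions $A$. It has a Garside element $\gamma$ which is the product of the standard generators in a suitable order, and $\gamma^n=\Delta$.
\item{(B2)} The atoms of $A^+$ are the conjugates of the standard generators by the powers of $\gamma$.
\item{(B3)} If $x,y\in A^+$ and $xy\le\gamma$, then $y\le xy$.
\end{description}
In particular $\deg$ is order preserving, and $\deg\gamma=1$. Define
\[
W=\{a\in A: a\le ha\},\qquad W_0=W\cap\ker(\deg).
\]
The set $W$ is a $C$-invariant sublattice of $A$. An element $a$ lies in $W$ if and only if $a^{-1}ha$ is an atom, since this conjugate has length one. As there are finitely many atoms, $W$ has finitely many $C$-orbits, and each element of $A$ lies in finitely many of the translates $gW$, $g\in A/C$.

\begin{lemma}\label{wall}
(1) The map $(k,a)\mapsto h^ka$ is an isomorphism of ordered sets $\Z\times W_0\to W$. Moreover $W_0$ is a $D$-lattice for which $c$ is dominant.

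(2) If $a\le x\le b$ in $A$ and $a,b\in W_0$, then $x\in W_0$.
\end{lemma}

\begin{proof}
Put $\psi(a)=h^{-1}a\gamma$. This is an automorphism of the lattice $A$. It commutes with left multiplication by $h$, and it preserves $W$ and the degree. For $a\in W$ we have $ha\le a\gamma$, that is, $a\le\psi(a)$.

(1) Let $a\le b$ in $W$, and suppose that $ha\not\le b$. Since $ha$ covers $a$, we have $b\wedge ha=a$. By induction $b\wedge h^ka=a$ for all $k\ge0$, because
\[
b\wedge h^{k+1}a\le hb\wedge h^{k+1}a=h(b\wedge h^ka)=ha .
\]
Choose $k\ge 0$ with $b\le a\gamma^k=\psi^k(h^ka)$. Then $\psi^{-k}(b)\le b\wedge h^ka=a$, and so $\deg b=\deg a$.

Thus $a\le b$ and $\deg a<\deg b$ imply $ha\le b$. This shows that $W$ carries the product order. For $a,b\in W_0$, the inequality $b\le h^k\psi^k(a)$ now gives $b\le\psi^k(a)$. Finally, $\psi^n$ is left multiplication by $c$, by (\ref{Delta}).

(2) Suppose that $x\ne a$, and let $s$ be an atom with $as\le x$. By induction on the length of $a^{-1}x$, it suffices to show that $as\in W_0$. Clearly $\deg(as)=0$. By (1),
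\[
as\le b\wedge a\gamma=b\wedge h\psi(a)\le\psi(a).
\]
Hence $s's\le\gamma$, where $s'$ is the atom $a^{-1}ha$. By (B3) we get $s\le s's$, that is, $as\le has$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
For any $y\in L_H$, the point $x_0=y\wedge hy\wedge\dots\wedge h^{m-1}y$ satisfies $x_0<hx_0$. Consider the $P$-lattice $Y=L_H\times W_0$. By Lemma \ref{wall}, the map $h^ka\mapsto(h^kx_0,a)$ is a $C$-equivariant embedding of $W$ as a sublattice of $Y$. The element $\zeta=\Delta^m=h^{nm}c^m$ is dominant for both $A$ and $Y$, and it is central in $\wG$.

Let $\mathcal T$ be the Bass--Serre tree of $A*_CP$. To each vertex $gA$ or $gP$ we attach a copy $gA$ of $A$ or $gY$ of $Y$, called a \emph{piece} of type $A$ or $P$. To each edge $gC$ we attach the copy $gW$ of $W$, called a \emph{wall}. It is a sublattice of the two adjacent pieces. Let $L$ be the union of the pieces, glued along the walls. The group $\wG$ acts on $L$.

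The walls of $Y$ are the sets $u\<h\>x_0\times W_0$ with $u\in H/\<h\>$, and they are pairwise disjoint. So each point of $L$ lies either in exactly one piece of type $A$, or in a single piece, of type $P$. Its stabilizer preserves this piece, and is therefore trivial. The points of the first kind form one orbit. Those of the second kind form finitely many orbits, and there are none if $L_H$ is transitive.

Let $\le$ be the transitive relation on $L$ generated by the orders of the pieces. Adjacent pieces induce the same order on their common wall, so backtracks in $\mathcal T$ can be removed from any chain of inequalities. It follows that $\le$ induces the given order on each piece, and that:
\begin{description}
\item{$(*)$} if $x\le y$, and a wall $W'$ separates a piece containing $x$ from a piece containing $y$, then $x\le b\le y$ for some $b\in W'$.
\end{description}
The element $\zeta$ preserves every piece, and adjacent pieces meet. So $x<\zeta x$, and $y\le\zeta^kx$ for $k$ large, for all $x,y\in L$. It remains to show that $L$ is a lattice with finite intervals.

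Each wall is a product $\Z\times W_0$. We call its first coordinate, which is defined up to an additive constant, the \emph{height}. Two points of a piece are \emph{level} if they have the same degree (type $A$) or the same coordinate in $L_H$ (type $P$). Two points of a wall are level, in either adjacent piece, exactly when they have the same height. Inside a piece, a point lying between two level points is level with them. If these two points are in a wall, then so is the point between them. For type $A$ this is Lemma \ref{wall}, and for type $P$ it is clear.

\smallskip\noindent
{\it Step 1: if $x\le y\le z$, where $x$ and $z$ are level points of a piece $X$, then $y\in X$.}

We argue by induction on the distance in $\mathcal T$ from $X$ to a piece containing $y$. Let $X'$ be the next piece in that direction, and let $W'=X\cap X'$. By $(*)$ we have $x\le b\le y\le b'\le z$ with $b,b'\in W'$. The points $b$ and $b'$ are level in $X$, and hence in $X'$. By induction $y\in X'$, and therefore $y\in W'\subset X$.

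Taking $x=z$, we see that $\le$ is an order. We also see that a point of $L$ between two points of a wall of equal height belongs to that wall.

\smallskip\noindent
{\it Step 2: $L$ is a lattice.}

We show by induction that the union of the pieces over a finite subtree is a lattice, in which the union over any smaller subtree is a sublattice. Removing a leaf, we write this union as $X\cup X'$, where $X$ and $X'$ are lattices which meet in a common sublattice $W'$, a wall.

Each $x\in X\cup X'$ has a least upper bound $x^+$ in $W'$. Indeed, its upper bounds in $W'$ form a non-empty set which is stable under meets and bounded below in $W'$, and $W'$ has finite intervals. By $(*)$, if $x$ and $w$ are on opposite sides, then $x\le w$ if and only if $x^+\le w$.

If $x,y\in X$ have an upper bound $w\in X'$, then $w\ge x^+\vee y^+\ge x\vee y$. So joins in $X$ remain joins in $X\cup X'$, and likewise for $X'$.

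Now let $x\in X$ and $y\in X'$. By symmetry we may assume that the height of $x^+$ is at most that of $y^+$. Then $y^+$ and $x^+\vee y^+$ have the same height, and in $X$ we have
\[
y^+\le x\vee y^+\le x^+\vee y^+ .
\]
By Step 1, $x\vee y^+$ lies in $W'$, and so it equals $x^+\vee y^+$. We claim that the element $x^+\vee y$ of $X'$ is the join of $x$ and $y$. Let $w$ be an upper bound of $x$ and $y$. If $w\in X'$, then $w\ge x^+\vee y$. If $w\in X$, then $w\ge x\vee y^+=x^+\vee y^+\ge x^+\vee y$. This proves the claim. Meets are obtained by the dual argument.

\smallskip\noindent
{\it Step 3: the intervals of $L$ are finite.}

Every interval is contained in some $[x,\zeta^kx]$, so it suffices to treat $[x,z]$ with $x,z$ in a piece $X$. By $(*)$, a point of $[x,z]$ outside $X$ lies beyond a wall $W'$ of $X$, between two points $b\le b'$ of $W'\cap[x,z]$. There are finitely many such triples $(W',b,b')$, because $X\cap[x,z]$ is finite and each point lies in finitely many walls.

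We repeat this argument with $[b,b']$ in the piece $X'$ on the other side of $W'$, using the walls of $X'$ other than $W'$, and so on. It suffices to show that the process stops. Let $k$ be the difference in height between $b$ and $b'$, and let $k'\ge0$ be the corresponding number at the next stage.

If $X'$ has type $A$, then $k'\le k$, by monotonicity of the degree. If $X'$ has type $P$, then its walls are disjoint. Projecting to $L_H$, we find that a translate of $[x_0,h^{k'}x_0]$ is a proper subset of a translate of $[x_0,h^kx_0]$. Comparing cardinalities gives $k'<k$. The two types alternate, so the process stops.
\end{proof}

\section{The converse}\label{S4}

We now prove the following. Together with Theorem \ref{suff}, it gives Theorem \ref{weak}.

\begin{thm}\label{nec}
Let $n\ge3$. If $\wG$ is a weak Garside group, then some positive power of $h$ is dominant for some $H$-lattice.
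\end{thm}

We begin with three lemmas. The first one does not involve braids.

\begin{lemma}\label{derham}
Let $P=H\times D$ be a direct product of groups, and let $L=\prod L_j$ be a tight $P$-lattice with a dominant element $\zeta$. For each $j$, one of $H$ and $D$ has bounded orbits in $\ov L_j$.
\end{lemma}

\begin{proof}
Let $U$ be a finite generating set of $D$, and let $Q=Z_P(U)=H\times Z(D)$. Note that $Z(Q)=Z(P)$. Let $e:L^U\to S$ be a retraction onto a tight $Q$-lattice. For $x\in L$, let $x^+$ be the least element of the sublattice $L^U$ above $x$.

For $g\in D$, the map $f_g(s)=e((gs)^+)$ belongs to $\End(S)$, in which $Z(P)$ has finite index. So there are a constant $\kappa$, independent of $g$, and elements $u_g\in Z(P)$ such that $d(f_g(s),u_gs)\le\kappa$ for all $s\in S$. We may also assume that $e$ moves points by at most $\kappa$.

Let $s,s'\in S$. On the one hand, $gs\le(gs)^+\le\zeta^{2\kappa}u_gs$. On the other hand, let $k=\delta_j(gs,s')$. Multiplying $\zeta^k$ by large powers of the $\zeta_i$, $i\ne j$, we get $v\in Z(P)$ which acts as $\zeta^k$ on $L_j$ and satisfies $gs\le vs'$. Since $vs'\in S$, we have $f_g(s)\le vs'$, and so $\delta_j(u_gs,s')\le k+\kappa$. Therefore
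\[
\delta_j(gs,s')=\delta_j(u_gs,s')+O(1)=\lambda_j(u_g)+\delta_j(s,s')+O(1),
\]
where $O(1)$ is uniformly bounded. Fix $o\in S$. Taking $s=s'=o$ gives $\lambda_j(u_g)=\delta_j(go,o)+O(1)$. We conclude that, for $y,y'\in H$ and $g,g'\in D$,
\begin{equation}\label{sum}
\delta_j(ygo,y'g'o)=\delta_j(yo,y'o)+\delta_j(go,g'o)+O(1).
\end{equation}

From now on we work in $L_j$ and drop the index $j$. Suppose that $H$ has unbounded orbits, and let $g\in D$. Choose $y\in H$ with $|o,yo|\ge|o,go|$, and put
\[
p=o,\qquad p'=yo,\qquad q=ygo,\qquad q'=go.
\]
We have $\delta(p,q')+\delta(q,p')=|o,go|$ and $\delta(p,p')+\delta(q,q')=|o,yo|$. So there is an integer $k$ with
\[
\delta(p,q')-\delta(q,q')\le k\le\delta(p,p')-\delta(q,p').
\]
The point $x=p\vee\zeta^kq$ then satisfies
\[
\delta(p,x)+\delta(x,p')\le\delta(p,p'),\qquad\delta(q,x)+\delta(x,q')\le\delta(q,q').
\]
It is within uniformly bounded distance of some $y_1g_1o$, with $y_1\in H$ and $g_1\in D$. By (\ref{sum}) and the triangle inequality, the first inequality gives $|o,g_1o|=O(1)$, and the second gives $|go,g_1o|=O(1)$. So $|o,go|$ is bounded independently of $g$.
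\end{proof}

We return to the notation of Section \ref{S3}.

\begin{lemma}\label{center}
Let $n\ge2$. Suppose that $\wG$ is a weak Garside group and that $H\ne\<h\>$. Then there is $m\ge1$ such that $h^m$ is central in $H$ and $\Delta^m$ is dominant for some $\wG$-lattice. The centralizer of $h^m$ in $\wG$ is $P$.
\end{lemma}

\begin{proof}
The group $\wG$ is torsion free, so Proposition \ref{amalgam} applies. Since $A\ne C\ne P$, the center of $\wG$ lies in $C$, and hence in $Z(A)$. So a dominant element has the form $\Delta^k$, and we may assume $k>0$ by reversing the order. By (\ref{Delta}), $h^{nk}$ is central in $H$. Take $m=nk$.

The element $h^m$ is central in $P$, so it fixes the star of the vertex $P$ in $\mathcal T$. Suppose that it fixes an edge $aC$ with $a\in A$. Then $(a^{-1}ha)^m$ commutes with $h$ in the free group $F$. This forces $a^{-1}ha=h$, that is, $a\in C$. So the fixed tree of $h^m$ is exactly that star, and the centralizer of $h^m$ fixes the vertex $P$.
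\end{proof}

We shall use the following results on acylindrically hyperbolic groups.
\begin{description}
\item{(H1)} They have finite center. The finite index subgroups of the mapping class group of a sphere with at least four punctures are acylindrically hyperbolic \cite{Osi,MO}.
\item{(H2)} Let a group act minimally on a tree, with no fixed end, and let two vertices have finite pointwise stabilizer. Then the group is virtually cyclic or acylindrically hyperbolic \cite[Theorem 2.1]{MO}.
\item{(H3)} A finitely generated acylindrically hyperbolic group has a Morse element, and hence cut-points in its asymptotic cones \cite{Sis}. In particular it is not quasi-isometric to a product of two unbounded connected graphs.
\end{description}

Let $n\ge3$, and consider the elements
\[
T_1=\sigma_{n-1},\qquad T_2=(h\sigma_1\cdots\sigma_{n-2})^{n-1}=h^{n-1}(\tau\sigma_2\cdots\sigma_{n-2})^{n-2}
\]
of $C$. The generators $\sigma_2,\dots,\sigma_{n-1}$ have the same image in $C^\ab$. Comparing with (\ref{Delta}), we get
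\begin{equation}\label{lantern}
[h]=(n-1)(n-2)[T_1]+(n-1)[T_2]-(n-2)[\Delta]\qquad\text{in }C^\ab .
\end{equation}

\begin{lemma}\label{irred}
Let $n\ge3$, and keep the assumptions of Lemma \ref{center}. Let $T\in\{T_1,T_2\}$, and let $K$ be the centralizer of $T^m$ in $\wG$. Then $K$ contains $Z(P)$, the subgroup $E=\<T^m,\Delta^m\>\cong\Z^2$ has finite index in $Z(K)$, and $K/E$ is acylindrically hyperbolic. No non-trivial power of $T$ is central in $P$.
\end{lemma}

\begin{proof}
Since $T\in\<h\>\times D$, the group $K$ contains $H$ and $Z(P)$.

The group $A/\<\Delta\>$ has finite index in the mapping class group of the sphere with punctures $0,1,\dots,n,\infty$; see \cite{FM} for the facts used here. The element $h$ is the twist about a curve $\alpha$ surrounding $0$ and $1$. The element $T_1$ is the half twist about a curve surrounding $n-1$ and $n$, and $T_2$ is the twist about a curve surrounding $n$ and $\infty$. The last two curves intersect essentially, so no non-trivial power of one $T_i$ commutes with the other. This gives the last assertion.

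The curve of $T$ bounds a twice-punctured disk. The complement $\Sigma$ of this disk has $n\ge3$ punctures and contains $\alpha$ as an essential curve. Let $f\in A$ represent a high power of a pure pseudo-Anosov class of $\Sigma$, so that $\alpha$ and $f\alpha$ fill $\Sigma$. The commutator of $f$ and $T$ lies in $\<\Delta\>$ and has degree zero, so $f\in K$. An element of $C\cap fCf^{-1}$ preserves $\alpha$ and $f\alpha$, so it preserves $\Sigma$ and acts on it as an element of a finite group. Hence $E$ has finite index in $C\cap fCf^{-1}$.

The group $K/E$ acts on the subtree of $\mathcal T$ fixed by $E$. This subtree contains the vertices $P$ and $fP$, which are both adjacent to $A$. Their pointwise stabilizer is $(C\cap fCf^{-1})/E$, which is finite. Let $y\in H\setminus\<h\>$. The elements $y$ and $fyf^{-1}$ of $K$ fix $P$ and $fP$ respectively, and both move $A$. So they have no common fixed end, and their product is hyperbolic, with an axis through $P$ and $fP$. Moreover $K/E$ contains the non-abelian free group $\<h,fhf^{-1}\>$.

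We apply (H2) to the minimal invariant subtree, and find that $K/E$ is acylindrically hyperbolic. By (H1), $Z(K)/E$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
If $H=\<h\>$, then $H\cong\Z$ and there is nothing to prove. Otherwise we take a $\wG$-lattice with dominant element $\zeta=\Delta^m$, as in Lemma \ref{center}. By Lemmas \ref{cent} and \ref{tight}, it yields a tight $P$-lattice $L=L_0\times\dots\times L_r$ with the same translation function $t$. Here $r\ge1$, since $Z(P)$ contains $h^m$ and $c$.

\smallskip\noindent
{\it Step 1: after renumbering, $D$ has bounded orbits in $\ov L_j$ for $j\ge1$, and $H$ has bounded orbits in $\ov L_0$.}

Let $U$ be a finite generating set of $H$. The group $Z_P(U)/Z(P)=D/\<c\>$ has finite index in the mapping class group of a sphere with $n+1\ge4$ punctures. By (\ref{qi}), (H1) and (H3), exactly one of the graphs $\ov{L_j^U}$ is unbounded, say that of index $0$. So $D$ has unbounded orbits in $\ov L_0$ and bounded orbits in the other $\ov L_j$. Lemma \ref{derham} gives the assertion about $H$.

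Since $D\times\<h^m\>$ has finite index in $C$, Lemma \ref{trans} shows that $t_j$ is a homomorphism on $C$ for $j\ge1$.

\smallskip\noindent
{\it Step 2: $t_1(h)=\dots=t_r(h)$.}

We have $t_j(\Delta)=1/m$ for all $j$. By (\ref{lantern}), it therefore suffices to show that $t_j(\theta)$ is independent of $j\ge1$, where $\theta=T^m$ and $T\in\{T_1,T_2\}$.

Let $K$ be as in Lemma \ref{irred}. The $\wG$-lattice yields a tight $K$-lattice, again with the same function $t$. Since $Z(K)$ has rank two, this lattice has two factors $L_+$ and $L_-$. By (\ref{qi}) and (H3) we may assume that $\ov L_-$ is bounded, so that $t_-$ is a homomorphism on $K$. The numbers $b_\pm=\lambda_\pm(\theta)$ are distinct, because $\theta$ and $\zeta$ are independent. For $u\in Z(P)$ and $k\in\Z$ we compute $t(u\theta^k)$ in both lattices by (\ref{tmax}):
\begin{equation}\label{two}
\max\{t_+(u)+kb_+,\ t_-(u)+kb_-\}=\max_j\,\{\lambda_j(u)+t_j(\theta^k)\}.
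\end{equation}
Let $\Omega_j$ be the set of $u\in Z(P)$ for which the term of index $j$ on the right is strictly the largest for all $|k|\le2$. For any $u\in Z(P)$ we have $u\zeta_j^l\in\Omega_j$ for $l$ large. So $\Omega_j$ is non-empty and generates $Z(P)$.

We claim that $t_0(\theta^{-1})\ne-t_0(\theta)$. Otherwise every $t_j$ is a homomorphism on $\<\theta\>$, with rational values. We can then choose $k>0$ and $u\in Z(P)$ with $\lambda_j(u)=-kt_j(\theta)$ for all $j$. By Lemma \ref{trans} we get $u\theta^k=1$, which contradicts the last assertion of Lemma \ref{irred}.

For $u\in\Omega_0$, the right side of (\ref{two}) is thus affine in $k$ on $\{-2,-1,0\}$ and on $\{0,1,2\}$, with different slopes. So the two affine functions on the left meet at $k=0$, and $t_-(u)=\lambda_0(u)$. Hence $t_-=\lambda_0$ on all of $Z(P)$.

Now let $j\ge1$ and $u\in\Omega_j$. The right side of (\ref{two}) is affine on $\{-2,\dots,2\}$, with slope $t_j(\theta)$. So it coincides there with one of the two functions on the left. It is not the second one, since $t_-(u)=\lambda_0(u)<\lambda_j(u)$. Therefore $t_j(\theta)=b_+$, as required.

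\smallskip\noindent
{\it Step 3: construction of an $H$-lattice.}

Let $U$ now be a finite generating set of $D$. Write $L^U=S_0\times S$, where $S_0=L_0^U$ and $S=\prod_{j\ge1}L_j^U$. This is a lattice for the group $Q=H\times\<c\>$. By Step 1, $Q$ has bounded orbits in $\ov L_0$, so $S_0/\<\zeta_0\>$ is finite. Consequently $Q/\<\zeta_0\>$ acts on $S$ with finite stabilizers and finitely many orbits.

Let $\mu$ be the common value found in Step 2. If $\mu\ne0$, let $\chi:H\to\Z$ be zero. If $\mu=0$, then $t_0(h)\ne0$, since $h^m$ is a non-trivial element of $Z(P)$. In this case let $\chi:H\to\Z$ be a non-zero multiple of the homomorphism $t_0|_H$. Define
\[
\iota:H\to Q,\qquad\iota(g)=g\,\zeta^{\chi(g)} .
\]
Since $H\cap\<\zeta\>=1$, the homomorphism $\iota$ is injective and $\iota(H)\cap\<\zeta\>=1$. Also $\iota(H)\<\zeta\>$ has finite index in $Q$.

The coordinates $\lambda_1,\dots,\lambda_r$ of the central element $\iota(h^m)$ are all equal to $m(\mu+\chi(h))\ne0$. So there is a relation $\iota(h)^a=\zeta^b\zeta_0^l$ with $a>0$ and $b\ne0$. It shows that $\iota(H)\cap\<\zeta_0\>=1$ and that $\iota(H)\<\zeta_0\>$ has finite index in $Q$. Thus $H$ acts on $S$, through $\iota$, with finitely many orbits and finite stabilizers. The action is free because $H$ is torsion free. The element $h^a$ acts as $\zeta^b$, so it is dominant for $S$ or for the opposite lattice.
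\end{proof}

\section{Garside elements}\label{S5}

To pass from Theorem \ref{weak} to Theorem \ref{main}, we must compare different lattices for the same group.

\begin{prop}\label{adm}
Let $L=L_1\times\dots\times L_r$ be a tight $H$-lattice which has a dominant element, and let $u\ne1$ be central in $H$. The following are equivalent.
\begin{description}
\item{(1)} The element $u$ is dominant for some $H$-lattice.
\item{(2)} Either $\lambda_i(u)\ne0$ for all $i$, or $u$ has infinite order in $H^\ab$.
\item{(3)} The element $u$ is dominant for an $H$-lattice with the same number of orbits as $L$.
\end{description}
\end{prop}

Put $\ov H=H/Z(H)$ and $V=\Hom(Z(H),\R)$. For $\lambda\in V$, let $\varepsilon(\lambda)\in H^2(\ov H;\R)$ be the image under $\lambda$ of the class of the central extension $H\to\ov H$. The kernel of the linear map $\varepsilon$ consists of the forms which extend to homomorphisms $H\to\R$. The map $\varepsilon$ does not depend on $L$.

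\begin{lemma}\label{euler}
Each class $\varepsilon_i=\varepsilon(\lambda_i)$ is nilpotent. If $p_i\ge0$ is the largest integer with $\varepsilon_i^{p_i}\ne0$, then the monomials $\varepsilon_1^{a_1}\cdots\varepsilon_r^{a_r}$, $0\le a_i\le p_i$, are linearly independent.
\end{lemma}

\begin{proof}
Put $X_i=L_i/\<\varphi_i\>$ and $X=\prod X_i$. The group $\ov H$ acts on $X$ with finite stabilizers and finitely many orbits.

We first make $X_i$ into a simplicial complex, whose simplices are the images of the chains $x_0<\dots<x_k<\varphi_ix_0$. This is the finite dimensional complex of Bestvina \cite{Bst} and of Charney, Meier and Whittlesey \cite{CMW}. We check that it is contractible in the present setting.

Write $\varphi=\varphi_i$ and fix $o\in L_i$. Identify each vertex with its unique lift $x$ such that $o\le x$ and $\varphi o\not\le x$. The vertices of a simplex then form a chain $x_0<\dots<x_k<\varphi x_0$. Put $\pi(x)=o\vee\varphi^{-1}x$. For each $l$ we have
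\[
\pi(x_l)\le\dots\le\pi(x_k)\le x_0\le\dots\le x_l\le\varphi\,\pi(x_l),
\]
so these points span a simplex. Hence $\pi$ is simplicial, and the usual triangulation of prisms gives a homotopy from $\pi$ to the identity. Every finite subcomplex is sent to $o$ by a power of $\pi$. So $X_i$ is contractible. It follows that $H^k(\ov H;\R)=0$ for $k$ large, and the $\varepsilon_i$ are nilpotent.

Let $\mathcal G_i$ be the group of automorphisms of $L_i$ commuting with $\varphi_i$, taken modulo $\<\varphi_i\>$. It is locally compact, and it acts on $X_i$ with compact open stabilizers. The group $\ov H$ is a discrete cocompact subgroup of $\mathcal G=\prod\mathcal G_i$. So $\ov H\backslash\mathcal G$ carries a $\mathcal G$-invariant probability measure.

Let $C^k(X)$ be the space of all real functions on $X^{k+1}$, with the usual differential and cup product. The invariant complex $C^*(X)^{\ov H}$ computes $H^*(\ov H;\R)$. Averaging over $\ov H\backslash\mathcal G$ is a retraction of this complex onto $C^*(X)^{\mathcal G}$. The latter is the cochain complex of the product of the simplicial sets $X_i^{\bullet+1}/\mathcal G_i$. By the K\"unneth theorem, the product map
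\[
\textstyle\bigotimes_iH^*\big(C^*(X_i)^{\mathcal G_i}\big)\longrightarrow H^*(\ov H;\R)
\]
is therefore injective.

It remains to see that $\varepsilon_i$ comes from the $i$-th factor. For $x,y\in L_i$, let $\beta(x,y)$ be the least $k$ with $y\le\varphi_i^kx$. We have $\beta(\varphi_i^ax,\varphi_i^by)=\beta(x,y)+b-a$. Hence
\[
\omega(x,y,z)=\beta(y,z)-\beta(x,z)+\beta(x,y)
\]
descends to a $\mathcal G_i$-invariant cocycle on $X_i$. Let $s:\ov H\to H$ be a section, with factor set $\eta$, and put $b(g)=\beta(x,s(g)x)$. Then
\[
\omega(x,gx,gg'x)=b(g')-b(gg')+b(g)-k_i\lambda_i(\eta(g,g')).
\]
So $\omega$ represents $-k_i\varepsilon_i$.
\end{proof}

Put $p=\sum p_i$. For $\lambda=\sum\alpha_i\lambda_i$, the lemma shows that $\varepsilon(\lambda)^{p+1}=0$, and that $\varepsilon(\lambda)^p$ is a fixed non-zero class times $\prod\alpha_i^{p_i}$. Thus $p$ does not depend on $L$, and
\begin{equation}\label{ker}
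\ker\varepsilon={\rm span}\{\lambda_i:p_i=0\},\qquad
\{\lambda:\varepsilon(\lambda)^p=0\}=\bigcup_{p_i>0}\{\alpha_i=0\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{adm}]
Clearly (3) implies (1).

Assume (1), and suppose that $u$ has finite order in $H^\ab$. By Lemma \ref{tight}, $u$ is dominant for a tight lattice $L'$. Let $\lambda'_j$ be its coordinate forms, so that $\lambda'_j(u)\ne0$ for all $j$. Every element of $\ker\varepsilon$ vanishes on $u$. By (\ref{ker}) applied to $L'$, we get $\ker\varepsilon=0$. So all the exponents $p_i$ are positive, for $L$ as well as for $L'$. By (\ref{ker}) again, the bases $(\lambda_i)$ and $(\lambda'_j)$ of $V$ have the same coordinate hyperplanes. They therefore agree up to order and non-zero scalars, and $\lambda_i(u)\ne0$ for all $i$. This proves (2).

Assume (2). If no $\lambda_i(u)$ is zero, we reverse the order on the factors with $\lambda_i(u)<0$. Then $u$ becomes dominant, and (3) holds.

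Otherwise there is a homomorphism $\chi:H\to\Z$ with $\chi(u)\ne0$. For $v\in Z(H)\cap\ker\chi$, the map $g\mapsto gv^{\chi(g)}$ is an automorphism of $H$. The $i$-th coordinate of the image of $u$ is $\lambda_i(u)+\chi(u)\lambda_i(v)$. This affine function of $v$ is not identically zero, since otherwise $\lambda_i$ would vanish on $Z(H)$. So we can choose $v$ for which all $r$ coordinates are non-zero. Composing the action on $L$ with this automorphism brings us back to the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge3$. We apply Proposition \ref{adm} to the transitive lattice defined by $M$. It shows that (3) and (4) are both equivalent to the existence of an $H$-lattice for which a positive power of $h$ is dominant. By Theorem \ref{nec}, (2) implies this condition. By Theorem \ref{suff}, (3) implies (1). Finally, (1) implies (2).

Let $n=2$. If (2) holds, then a positive power of $h$ is central, by Lemma \ref{center}. Conversely, suppose that a positive power of $h$ is central. Taking $w=h\sigma_1$ as a generator in place of $\sigma_1$, we obtain
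\[
\wG=(H\times\<c\>)*_{h^2c=w^2}\<w\>.
\]
In the Garside group $H\times\<c\>$, the element $g=h^2c$ has a central power and has infinite order in the abelianization. By Proposition \ref{adm}, a positive power of $g$ is dominant for a transitive lattice. As in the proof of Theorem \ref{suff}, there is a point $x_0$ with $x_0<gx_0$. In the Garside monoid based at $x_0$, the element $g$ is a root of a Garside element. By \cite[Theorem 3.2]{Pic2}, the amalgam of two Garside monoids over roots of Garside elements is a Garside monoid. So (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the center is cyclic, then $r=1$, and every non-trivial central element has full support. If $M$ is homogeneous, then the length extends to a homomorphism $H\to\Z$. Its restriction to the center lies in $\ker\varepsilon$ and has all its coordinates $\alpha_i$ positive. By (\ref{ker}) we get $\varepsilon=0$. So every non-trivial central element has infinite order in $H^\ab$. In both cases, (4) says only that a positive power of $h$ is central.
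\end{proof}

\section{Appendix}

We give the two examples announced in the introduction.

\bigskip\noindent
{\bf Proposition A.1.} {\it Let $H=\<a,b\mid a^2=b^2\>$ and $h=a$. Then $\wG$ is a Garside group for all $n\ge2$, but $h$ is not a Garside element for any Garside structure on $H$.}

\begin{proof}
The presentation defines a Garside monoid with Garside element $a^2$, so Theorem \ref{suff} applies. Suppose that $a$ is a Garside element for some structure. Then $x\mapsto bxa^{-1}$ is an automorphism of the lattice $H$. It has order two, so it fixes $1\vee ba^{-1}$. Hence $a$ and $b$ are conjugate. This is false, since they differ in $H^\ab$.
\end{proof}

\noindent
{\bf Proposition A.2.} {\it Let $H_0=\<x,y,z\mid x^3=yz,\ y^3=zx,\ z^3=xy\>$. Let $H=H_0\times\Z$ and $h=(x^4,0)$. Then $H$ is a Garside group and $h$ is central. The group $\wG$ is a Garside group for $n=2$, and it is not a weak Garside group for $n\ge3$.}

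\begin{proof}
Let $M_0$ be the monoid with the same presentation as $H_0$. We use the criterion of \cite[Section 5]{CP}: a finitely generated atomic monoid is Garside if it is presented by a left coherent complement and by a right coherent complement, and has a Garside element. In $M_0$ we have $x^4=xyz=z^4=zxy=y^4$. Call this element $\Delta_0$. It is central and divisible by each generator.

By Milnor's description of the extended triangle group of type $(4,4,4)$ \cite[Section 3]{Mil}, the group $H_0$ acts on $\R$ by increasing homeomorphisms, with $\Delta_0$ acting as the unit translation. So $x$, $y$ and $z$ move every point forward by at least some $\kappa>0$. A word of length $l$ therefore moves $0$ by at least $l\kappa$, and $M_0$ is atomic.

The relations define a complement $f$, with $f(x,y)=x^2$, $f(y,x)=z$, and cyclic permutations. Up to symmetry there is one coherence condition to check, for the triple $(x,y,z)$. The words
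\[
f(x,y)^{-1}f(x,z)=x^{-2}y\qquad\text{and}\qquad f(y,x)^{-1}f(y,z)=z^{-1}y^2
\]
reverse to $xz^{-1}$ and $xy^{-1}$, which have the same positive part. So $f$ is coherent on the left. Reading words backwards and exchanging $y$ and $z$ preserves the relations, which gives coherence on the right. In particular $M_0$ is cancellative, so the central element $\Delta_0$ has the same left and right divisors. Thus $M_0$ is a Garside monoid, and so is $M=M_0\times\N$.

In $H_0^\ab$ we have $3[\Delta_0]=4([x]+[y]+[z])=4[\Delta_0]$. So $h$ is trivial in $H^\ab$. The generator of $\N$ is one of the elements $\Delta_i$ of $M$, and it divides no power of $h$. So no power of $h$ has full support. Theorem \ref{main} now gives both assertions.
\end{proof}

\end{document}
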